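\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zf}{\mathbf{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
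\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Essential norms of band-dominated operators:\\ richness, Property A and ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagger, Lindner and Seidel proved that the essential norm of a rich band-dominated
operator on $l^p(\Zb^N,X)$ is the maximum of the norms of its limit operators. We
determine the exact range of this formula. Richness is not needed once the limit
operators act on ultrapowers of $X$. On an arbitrary discrete metric space of bounded
geometry, the formula always holds for $p\in\{0,1,\infty\}$, and for each
$p\in(1,\infty)$ it holds if and only if the space has Yu's Property A. For these $p$,
the supremum of the norms of the limit operators is always attained if and only if the
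limit spaces have Property A uniformly. Finally, we construct a space without Property A
on which, for every $p\ne2$, all ghost operators on $l^p$ are compact. So the theorem of
Roe and Willett on ghosts is true for $p=2$ only.

\medskip
\textbf{AMS subject classification:} 47A53; 47B37, 47L10, 46B08, 51F30.

\medskip
\textbf{Keywords:} Essential norm; Limit operator; Band-dominated operator; Property A;
Ghost operator.
\end{abstract}

\section{Introduction}

We begin with an informal overview. The notions used here are defined in
Section~\ref{sec:defs}, and the exact statements come after that.
\medskip

Let $M$ be an infinite discrete metric space of bounded geometry, let $X$ be a Banach
space and put $\Xb=l^p(M,X)$. The matrices that are supported within bounded distance of
the diagonal generate the Banach algebra $\Ac(\Xb)$ of band-dominated operators. The
finitely supported ones generate a closed ideal $\Kc$, which consists of the compact
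operators if $1<p<\infty$ and $\dim X<\infty$. For each direction $\om$ in which one can
go to infinity in $M$, an operator $A\in\Ac(\Xb)$ has a limit operator $A_\om$. It
records what the matrix of $A$ looks like far out in that direction, and it lives on a
limit space $M_\om$.

The main theorem of Hagger, Lindner and Seidel \cite[Theorem 3.2]{HLS} is the identity
\begin{equation}\label{eq:main}
\|A+\Kc\|=\max_{\om}\|A_\om\|.
\end{equation}
It has two hypotheses. The first is $M=\Zb^N$. The second is that $A$ is rich, meaning
that its matrix entries converge in norm along sufficiently many sequences. Richness is
automatic if $\dim X<\infty$, but otherwise it is a serious restriction: already
multiplication by $\sin(x^2)$ on $L^p(\Rb)\cong l^p(\Zb,L^p[0,1])$ is not rich. With the
classical limit operators, \eqref{eq:main} can fail for non-rich $A$
\cite[Remark 3.6]{HLS}.

We let the entries of $A_\om$ act on an ultrapower of $X$. Then $A_\om$ exists for every
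$A$ and every $\om$, and it has the classical norm when $A$ is rich. Our results are as
follows.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:main} holds for \emph{all} band-dominated operators if $M$
has Yu's Property A. For $p\in\{0,1,\infty\}$ it holds on \emph{every} $M$
(Theorem~\ref{thm:main}~a)).
\item[(ii)] For each $p\in(1,\infty)$, Property A is also necessary. Without it, the
essential norm is not even bounded by a multiple of $\sup_\om\|A_\om\|$, and the
Fredholm criterion by limit operators fails (Theorem~\ref{thm:main}~b)).
\item[(iii)] In the situation of (i), the essential pseudospectrum is the union of the
essential spectrum and the pseudospectra of the $A_\om$. For non-rich operators the first
of these sets cannot be omitted (Corollary~\ref{cor:pseudo} and Example~\ref{ex:nonrich}).
\item[(iv)] Let $1<p<\infty$. The supremum of the $\|A_\om\|$ is attained for all $A$ if
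and only if the limit spaces have Property A uniformly. This is also the exact condition
under which invertibility of all $A_\om$ implies their uniform invertibility
(Theorem~\ref{thm:attain}).
\item[(v)] There is a space without Property A on which, for every $p\neq2$, an operator
whose limit operators all vanish belongs to $\Kc$ (Theorem~\ref{thm:ghost}).
\end{enumerate}

Point (v) needs a word of explanation. Operators with $A_\om=0$ for all $\om$ are called
ghosts. On $l^2(M)$ they are the only obstruction to the equality of the two sides of
\eqref{eq:main}, and Roe and Willett \cite{RW} showed that non-compact ghosts exist on
every space without Property A. Whether this is so on $l^p(M)$ for
$p\in(1,\infty)\setminus\{2\}$ is recorded as open by Chung and Du \cite[Section 6]{CD}.
By (v), the answer is negative for every such $p$. On our space the map
$A+\Kc\mapsto(A_\om)_\om$ is injective, and yet by (ii) it is not bounded below. The
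reason is that certain Gaussian kernels remain contractive Schur multipliers on $l^p$ for
complex parameters in a sector, and this sector has interior points exactly when $p\ne2$.

\subparagraph{Previous work}
The theory on $\Zb^N$ is presented in \cite{RRS}. Lindner and Seidel \cite{LS} removed the
uniform boundedness condition from the Fredholm criterion by a nested localization
argument, which is also behind \eqref{eq:main} and which we use again. \v{S}pakula and
Willett \cite{SW} introduced limit spaces and proved the Fredholm criterion for rich
operators on spaces with Property A and $1<p<\infty$. Their converse rests on ghosts,
which \cite{RW} provides on $l^2$. The extreme exponents are treated by Zhang \cite{Z},
and non-discrete spaces with Property A by Hagger and Seifert \cite{HS}. Guo, Qian and
Wang \cite{GQW} describe limit operators on $l^2(M)$ by ultrapowers of $M$.

Sako \cite{Sako} proved that Property A is equivalent to localizability of the operator
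norm on $l^2$. That it implies localizability on $l^p$ is in \cite{CN}, and that the
extreme exponents can do without it has been observed for related questions in
\cite{SZ,Z,CD}. So the estimates behind (i) are known, and what is new there is the
removal of richness. Point (ii) is known for $p=2$; for the other exponents we derive it
from a theorem of Elek \cite{Elek}. To our knowledge, (iv) is new even for $p=2$. Its
geometric condition is a close relative of Pillon's coarse amenability at infinity
\cite{Pillon}. The sources of the ideas used for (v) are named in
Section~\ref{sec:ghost}.

\subparagraph{Summary of contents}
Section~\ref{sec:defs} fixes the setting and constructs the limit operators.
Section~\ref{sec:norm} contains the proofs of (i) and (ii), and Section~\ref{sec:pseudo}
that of (iii). Points (iv) and (v) are the subjects of Sections~\ref{sec:attain}
and~\ref{sec:ghost}.

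\section{Definitions and known results}\label{sec:defs}

\subparagraph{Spaces and operators}
By a {\sl space} we mean a metric space with an integer-valued metric $d$ whose closed
balls $U_r(x)$ have at most $N_r<\infty$ elements, where $N_r$ does not depend on $x$.
(Integer values can always be arranged by passing to $\lceil d\rceil$.) Throughout, $M$ is
an infinite space with a base point $o$, $X\ne\{0\}$ is a complex Banach space,
$p\in\{0\}\cup[1,\infty]$ and $\Xb=l^p(M,X)$, where $l^0$ stands for $c_0$. For
$F\subset M$ we write $P_F$ for multiplication by the characteristic function $\chi_F$,
and $Q_F:=I-P_F$.

A {\sl band operator} of band-width at most $w$ is the operator of multiplication by a
bounded matrix $(a_{xy})_{x,y\in M}$ of operators on $X$ with $a_{xy}=0$ for $d(x,y)>w$.
The norm closure of the band operators is $\Ac(\Xb)$, and the norm closure of the finitely
supported matrices is the ideal $\Kc$ of {\sl $\Pc$-compact} operators. We call
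$A\in\Ac(\Xb)$ {\sl $\Pc$-Fredholm} if $A+\Kc$ is invertible in $\Ac(\Xb)/\Kc$. For all
$A\in\Ac(\Xb)$,
\begin{equation}\label{eq:finite}
\|A\|=\sup_{F\text{ finite}}\|AP_F\|,\qquad \|A+\Kc\|=\inf_{F\text{ finite}}\|AQ_F\|.
\end{equation}
The first identity is clear for band operators, also if $p=\infty$, and extends by
continuity. The second holds because $AP_F\in\Kc$, while $AQ_F=(A+K)Q_F$ if $K$ is
finitely supported and $F$ is large.

For nonempty $F\subset M$ put
\[
\nu_F(A):=\inf\{\|Au\|:\ \|u\|=1,\ \supp u\subset F\}.
\]
Then $\nu(A):=\nu_M(A)$ is the {\sl lower norm} of $A$. It equals $\|A^{-1}\|^{-1}$ if $A$
is invertible. Both $\|AP_F\|$ and $-\nu_F(A)$ increase with $F$ and are $1$-Lipschitz
in $A$.

\subparagraph{Property A}
A space has {\sl Property A} if for all $r,\eps>0$ there are $D\in\Nb$ and countably many
functions $\ph_i\ge0$ on it such that
\begin{equation}\label{eq:A}
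\sum_i\ph_i=1,\qquad \diam\supp\ph_i\le D,\qquad
\sum_i|\ph_i(x)-\ph_i(y)|\le\eps\ \text{ if } d(x,y)\le r.
\end{equation}
This is equivalent to Yu's definition \cite[Theorem 1.2.4]{Wnotes}, and it holds for
$\Zb^N$. A family of spaces with common bounds $N_r$ has Property A {\sl uniformly} if
$D$ can be chosen to depend on $r$ and $\eps$ only.

We will need the following result, which Elek derives from a lemma of Romero, Wrochna and
\v{Z}ivn\'y.

\begin{thm}\label{thm:elek}(\cite[Sections 2 and 3]{Elek})\\
Let $\Gamma$ be a graph of bounded degree, not necessarily connected. Suppose that for
every $c>0$ there is an $n$ such that each nonempty finite subgraph $G$ has a nonempty set
$E$ of at most $n$ vertices that is left by at most $c|E|$ edges of $G$. Then for every
$\eps>0$ there is an $m$ such that each finite subgraph $G$ has a random set $Y$ of
vertices with the following properties: every vertex lies in $Y$ with probability at most
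$\eps$, and all components of $G-Y$ have at most $m$ vertices.
\end{thm}

Elek's hypothesis counts the vertices of $E$ that have a neighbour outside $E$. Their
number is at most the number of edges that leave $E$.

\subparagraph{Limit spaces}
Let $\partial M$ be the set of free ultrafilters on $M$, and fix $\om\in\partial M$. ``For
almost all $x$'' means for all $x$ in some member of $\om$. The {\sl limit space} $M_\om$
of \cite{SW} can be described as the set of all maps $t:M\to M$ with
$\sup_xd(x,t(x))<\infty$, where maps that agree for almost all $x$ are identified. Its
metric is $d(s,t):=\lim_{x\to\om}d(s(x),t(x))$.

For finite $F\subset M_\om$ choose representatives and put $F[x]:=\{t(x):t\in F\}$. For
almost all $x$, the set $F[x]$ avoids any given finite subset of $M$. Also $t\mapsto t(x)$
is an isometry from $F$ onto $F[x]$ for almost all $x$, because $d(s(x),t(x))$ takes only
finitely many values. Moreover, balls in $M_\om$ are finite, and
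\begin{equation}\label{eq:balls}
U_r(t)[x]=U_r(t(x))\qquad\text{for almost all }x.
\end{equation}
Indeed, $|U_r(t(x))|$ has the same value $k\le N_r$ for almost all $x$. Listing these balls
as $t_1(x),\dots,t_k(x)$ gives $k$ elements of $U_r(t)$, and any element of $U_r(t)$ agrees
with one of them for almost all $x$. So $M_\om$ is a (possibly finite) space with the same
bounds $N_r$ as $M$.

\subparagraph{Limit operators}
The ultrapower $X_\om$ is the space of bounded families $(\xi_x)_{x\in M}$ in $X$ with the
seminorm $\lim_{x\to\om}\|\xi_x\|$, modulo the null families. Put
$\Xb_\om:=l^p(M_\om,X_\om)$. For a band operator $A=(a_{xy})$, the {\sl limit operator}
$A_\om$ is the band operator on $\Xb_\om$ with the entries
\begin{equation}\label{eq:entries}
(A_\om)_{st}:\ [\xi_x]\mapsto[a_{s(x)t(x)}\xi_x],\qquad s,t\in M_\om.
\end{equation}

\begin{lem}\label{lem:limop}
The map $A\mapsto A_\om$ extends to a unital homomorphism $\Ac(\Xb)\to\Ac(\Xb_\om)$ with
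$\|A_\om\|\le\|A+\Kc\|$. For all $A\in\Ac(\Xb)$ and all nonempty finite $F\subset M_\om$,
\begin{equation}\label{eq:local}
\|A_\om P_F\|=\lim_{x\to\om}\|AP_{F[x]}\|,\qquad
\nu_F(A_\om)=\lim_{x\to\om}\nu_{F[x]}(A).
\end{equation}
\end{lem}

\begin{proof}
Let $A$ have band-width at most $w$. A vector $u\in\Xb_\om$ supported in $F$ is the same as
a bounded family of vectors $u_x\in\Xb$ supported in $F[x]$, modulo null families, and
$\|u\|=\lim_\om\|u_x\|$. By \eqref{eq:balls} and \eqref{eq:entries}, the vector $A_\om u$,
which is supported in the $w$-neighbourhood of $F$, corresponds to the family $(Au_x)$.
This shows that $A\mapsto A_\om$ is multiplicative on band operators. It also gives one
inequality in each part of \eqref{eq:local}, and the other follows by choosing almost
extremal unit vectors $u_x$.

For finite $E\subset M$ we have $\|AP_{F[x]}\|\le\|AQ_E\|$ for almost all $x$. Hence
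$\|A_\om\|\le\|A+\Kc\|$ by \eqref{eq:finite}. All assertions now extend to $\Ac(\Xb)$ by
continuity.
\end{proof}

\begin{rem}
The operator $A$ is {\sl rich} if all the limits $\lim_{x\to\om}a_{s(x)t(x)}$ exist in
norm. They are then the entries of the limit operators of \cite{SW}, which for $M=\Zb^N$
are the classical ones. Our $A_\om$ is the same matrix, acting on $X_\om$-valued instead of
$X$-valued sequences. This changes neither the norms of its finite submatrices nor,
therefore, its norm. So Theorem~\ref{thm:main} below contains \cite[Theorem 3.2]{HLS}. If
$\dim X<\infty$, then $X_\om=X$ and the two notions coincide.
\end{rem}

\section{The $\Pc$-essential norm}\label{sec:norm}

Here is the first main result.

\begin{thm}\label{thm:main}
{\bf a)} Let $p\in\{0,1,\infty\}$, or let $M$ have Property A. Then
\[
\|A+\Kc\|=\max_{\om\in\partial M}\|A_\om\|\qquad\text{for all }A\in\Ac(\Xb).
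\]
{\bf b)} Let $1<p<\infty$, and suppose that $M$ does not have Property A. Then there are a
band operator $T$ with scalar entries and a number $\kappa<1$ such that
\[
\|T^m+\Kc\|=1\quad\text{and}\quad\|(T^m)_\om\|\le\kappa^m
\qquad\text{for all }m\in\Nb,\ \om\in\partial M.
\]
Moreover, $I-T$ is not $\Pc$-Fredholm, although its limit operators are uniformly
invertible.
\end{thm}

We first localize the norm, along the lines of \cite{LS,HLS,SW}. The second part of the
following proposition is meant for Section~\ref{sec:attain}.

\begin{prop}\label{prop:loc}
Let $A\in\Ac(\Xb)$ and $\delta>0$.

{\bf a)} Let $p\in\{0,1,\infty\}$, or let $M$ have Property A. Then there is a $D$ such that
every nonempty $F\subset M$ has a nonempty subset $F'$ with $\diam F'\le D$ and
$\|AP_{F'}\|\ge\|AP_F\|-\delta$.

{\bf b)} Let $1<p<\infty$, and let the limit spaces have Property A uniformly. Then there
is a $D$ such that, for all $\om$, every nonempty $F\subset M_\om$ has nonempty subsets
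$F',F''$ of diameter at most $D$ with
\[
\|A_\om P_{F'}\|\ge\|A_\om P_F\|-\delta,\qquad \nu_{F''}(A_\om)\le\nu_F(A_\om)+\delta.
\]
\end{prop}

\begin{proof}
All quantities are $1$-Lipschitz in $A$, so we may assume that $A$ is a band operator. Let
$w\ge1$ bound its band-width and $b$ the norms of its entries. The same bounds hold for
every $A_\om$.

If $p=1$, then $\|AP_F\|=\sup_{y\in F}\|AP_{\{y\}}\|$. If $p\in\{0,\infty\}$, then
$\|AP_F\|=\sup_x\|AP_{F\cap U_w(x)}\|$. So $D=2w$ works in these cases.

Now let $1<p<\infty$, and let $B=(b_{xy})$ stand for $A$ or $A_\om$. Choose $\eps>0$ with
$bN_w\eps^{1/p}\le\delta/2$, take $D$ and $(\ph_i)$ from \eqref{eq:A} with $r=w$, and put
$\psi_i:=\ph_i^{1/p}$. Then $\sum_i|\psi_i(x)-\psi_i(y)|^p\le\eps$ if $d(x,y)\le w$. Let $u$
be a unit vector supported in $F$. We have
\[
(B\psi_iu-\psi_iBu)(x)=\sum_{y\in U_w(x)}\bigl(\psi_i(y)-\psi_i(x)\bigr)b_{xy}u(y).
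\]
By Minkowski's inequality, the $l^p$-norm of this expression with respect to $i$ is at most
$b\eps^{1/p}\sum_{y\in U_w(x)}\|u(y)\|$. Taking the $l^p$-norm with respect to $x$ gives
$\bigl(\sum_i\|B\psi_iu-\psi_iBu\|^p\bigr)^{1/p}\le\delta/2$. Since
$\sum_i\|\psi_iv\|^p=\|v\|^p$ for every $v$, we obtain
\[
\Bigl|\Bigl(\sum_i\|B\psi_iu\|^p\Bigr)^{1/p}-\|Bu\|\Bigr|\le\frac\delta2,
\qquad \sum_i\|\psi_iu\|^p=1.
\]
So, among the $i$ with $\psi_iu\ne0$, there is one for which
$\|B\psi_iu\|/\|\psi_iu\|$ is at least $\|Bu\|-\delta/2$, and one for which it is at most
$\|Bu\|+\delta/2$. Choose $u$ with $\|Bu\|$ within $\delta/2$ of $\|BP_F\|$ or of
$\nu_F(B)$, respectively, and take the set $F\cap\supp\ph_i$.
\end{proof}

The next lemma isolates the nesting argument of Lindner and Seidel \cite{LS}.

\begin{lem}\label{lem:nest}
Let $\alpha$ be an increasing real function on the nonempty subsets of a space, and let
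$D_1,D_2,\ldots\in\Nb$. Suppose that, for every $l$, each nonempty $F$ has a nonempty subset
$F'$ with $\diam F'\le D_l$ and $\alpha(F')\ge\alpha(F)-2^{-l}$. Then for every nonempty $F$
and every $n\in\Nb$ there is an $h\in F$ with
\[
\alpha(U_{D_l}(h))\ge\alpha(F)-2^{1-l},\qquad l=1,\dots,n.
\]
\end{lem}

\begin{proof}
Applying the hypothesis with $l=n,n-1,\dots,1$ gives nonempty sets
$F\supset F_n\supset\dots\supset F_1$ with $\diam F_l\le D_l$ and
$\alpha(F_l)\ge\alpha(F)-\sum_{k=l}^n2^{-k}$. Any $h\in F_1$ satisfies
$F_l\subset U_{D_l}(h)$ for all $l\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
By Lemma~\ref{lem:limop} it suffices to find an $\om$ with $\|A_\om\|\ge\|A+\Kc\|$.
Proposition~\ref{prop:loc}~a) allows us to apply Lemma~\ref{lem:nest} to
$\alpha(F)=\|AP_F\|$. With $F=M\setminus U_n(o)$ and \eqref{eq:finite} we get points $h_n$
such that $d(o,h_n)>n$ and
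\[
\|AP_{U_{D_l}(h_n)}\|\ge\|A+\Kc\|-2^{1-l}\qquad\text{for all }l\le n.
\]
Let $\om$ be a free ultrafilter that contains the infinite set $\{h_n:n\in\Nb\}$. It also
contains $\{h_n:n\ge l\}$ for every $l$. By \eqref{eq:balls} and \eqref{eq:local},
\[
\|A_\om\|\ge\|A_\om P_{U_{D_l}(\id)}\|=\lim_{x\to\om}\|AP_{U_{D_l}(x)}\|
\ge\|A+\Kc\|-2^{1-l}.
\]
Now let $l\to\infty$.
\end{proof}

For part b) we have to turn the failure of Property A into an operator on $l^p$. We use
random walks, because their norms can be controlled for all exponents at once.

\begin{defn}
An {\sl expanding sequence} in a family of spaces consists of numbers $r\in\Nb$,
$c\in(0,1]$ and nonempty finite graphs $G_1,G_2,\dots$ with the following properties. The
vertex set $V_n$ of $G_n$ is a subset of one of the spaces, adjacent vertices have distance
at most $r$, and every $E\subset V_n$ with $|E|\le n$ is left by at least $c|E|$ edges of
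$G_n$.
\end{defn}

Note that $|V_n|>n$, since no edge leaves $V_n$ itself.

\begin{lem}\label{lem:expand}
A family of spaces with common bounds $N_r$ that does not have Property A uniformly
contains an expanding sequence.
\end{lem}

\begin{proof}
Assume that there is no expanding sequence, and fix $r\in\Nb$ and $\eps>0$. In each of the
spaces, join distinct points of distance at most $r$, and let $\Gamma$ be the disjoint
union of these graphs. Then $\Gamma$ satisfies the hypothesis of Theorem~\ref{thm:elek}.
Otherwise there would be a $c$ and, for every $n$, a finite subgraph that violates it, and
connected components of these subgraphs would form an expanding sequence. Let $m$ be the
number that the theorem provides.

Let $F$ be a finite subset of one of the spaces, and let $Y$ be the random set for the
subgraph induced on $F$. The components of $F\setminus Y$ and the singletons of $Y$ form a
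random partition of $F$ into cells of diameter at most $mr$. Two points of distance at most
$r$ lie in different cells with probability at most $2\eps$. Let $\pi_C^F$ be the
probability that the set $C$ is a cell. The functions $\ph_C:=\pi^F_C\chi_C$ add up to $1$
on $F$, and $\sum_C|\ph_C(x)-\ph_C(y)|\le4\eps$ for $x,y\in F$ with $d(x,y)\le r$.

Let $F$ run through an increasing sequence that exhausts the space, and pass to a
subsequence along which all $\pi_C^F$ converge. Each point lies in only finitely many sets
of diameter at most $mr$. So the limit functions satisfy \eqref{eq:A} with $D=mr$ and with
$4\eps$ in place of $\eps$. Thus the family has Property A uniformly.
\end{proof}

\begin{lem}\label{lem:markov}
Let $1<p<\infty$. For an expanding sequence, let $L_n$ be the graph Laplacian of $G_n$, and
consider $T_n:=I-L_n/(2N_r)$ on $l^p(V_n,X)$. Then $T_n$ is a contraction that fixes the
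constant functions, and there is a $\kappa<1$ such that
\[
\|P_ET_nP_E\|\le\kappa\qquad\text{for all $n$ and all $E\subset V_n$ with }|E|\le n.
\]
\end{lem}

\begin{proof}
The degrees in $G_n$ are less than $N_r$. So $T_n$ is a symmetric, positive semidefinite
matrix with nonnegative entries and row sums $1$. A nonnegative matrix has the same norm on
$l^p(V_n,X)$ as on $l^p(V_n)$, so we may take $X=\Cb$. Clearly $T_n$ is a contraction on
$l^1$ and $l^\infty$, and hence on $l^p$.

Let $u$ be real and supported in $E$. As in Cheeger's inequality, we apply the expansion
property to the level sets of $u^2$ and then use the Cauchy--Schwarz inequality:
\[
c\|u\|_2^2=c\int_0^\infty|\{u^2>s\}|\,ds\le\sum_{\text{edges }xy}|u(x)^2-u(y)^2|
\le\langle L_nu,u\rangle^{1/2}(2N_r)^{1/2}\|u\|_2.
\]
Hence the $l^2$-norm of $P_ET_nP_E$ is at most $\kappa_2:=1-c^2/(4N_r^2)$. By the
Riesz--Thorin theorem, we can take $\kappa:=\kappa_2^{2\min(1/p,\,1-1/p)}$.
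\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
By Lemma~\ref{lem:expand}, $M$ contains an expanding sequence. Choose $n_1<n_2<\dots$ such
that $Z_j:=V_{n_1}\cup\dots\cup V_{n_{j-1}}$ satisfies $|Z_j|\le|V_{n_j}|/j$. The sets
$W_j:=V_{n_j}\setminus Z_j$ are nonempty and pairwise disjoint, so
\[
T:=\sum_jP_{W_j}T_{n_j}P_{W_j}
\]
is a contraction of band-width at most $r$.

Fix a unit vector $\xi\in X$ and put $u_j:=|W_j|^{-1/p}\chi_{W_j}\xi$. The vector
$(I-T)u_j$ is supported in those points of $W_j$ that have a neighbour in $Z_j$, and its
entries have norm at most $|W_j|^{-1/p}$. Therefore, for $j\ge2$,
\[
\|(I-T)u_j\|^p\le N_r|Z_j|/|W_j|\le N_r/(j-1)\to0.
\]
Also $Ku_j\to0$ for every $K\in\Kc$, because the unit vectors $u_j$ have disjoint supports.
It follows that $\|T^m+\Kc\|=1$ for all $m$, and that there is no bounded operator $B$ with
$B(I-T)-I\in\Kc$.

Now fix $\om$ and $\rho\in\Nb$. For almost all $x$, the ball $E:=U_{\rho+r}(x)$ misses the
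finitely many $W_j$ with $n_j<N_{\rho+r}$. Then $P_ETP_E$ is a direct sum of matrices of
norm at most $\kappa$, by Lemma~\ref{lem:markov}. Hence
$\|TP_{U_\rho(x)}\|=\|P_ETP_EP_{U_\rho(x)}\|\le\kappa$. From \eqref{eq:local} and
\eqref{eq:finite} we get $\|T_\om\|\le\kappa$. Consequently $\|(T^m)_\om\|\le\kappa^m$ and
$\|(I-T_\om)^{-1}\|\le(1-\kappa)^{-1}$.
\end{proof}

\begin{rem}\label{rem:expand}
This proof only used an expanding sequence in $M$. In view of part a), a space that
contains an expanding sequence does not have Property A.
\end{rem}

\begin{cor}
For each $p\in(1,\infty)$, the following are equivalent:
\begin{itemize}
\itemsep-1mm
\item $M$ has Property A;
\item formula \eqref{eq:main} holds for all $A\in\Ac(\Xb)$;
\item there is a $C$ with $\|A+\Kc\|\le C\sup_\om\|A_\om\|$ for all band operators $A$ on
$\Xb$;
\item a band-dominated operator on $l^p(M,\Cb)$ is Fredholm if and only if all its limit
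operators are invertible.
\end{itemize}
\end{cor}

\begin{proof}
That the first statement implies the last is the main theorem of \cite{SW}. Everything else
follows from Theorem~\ref{thm:main}.
\end{proof}

\section{The $\Pc$-essential pseudospectrum}\label{sec:pseudo}

For an element $a$ of a unital Banach algebra, $\spc_\eps(a)$ denotes the set of all
$\lambda\in\Cb$ for which $a-\lambda$ is not invertible or $\|(a-\lambda)^{-1}\|>1/\eps$.
We write $\spc_{\rm ess}(A)$ and $\spc_{\eps,\rm ess}(A)$ for $\spc(A+\Kc)$ and
$\spc_\eps(A+\Kc)$, taken in $\Ac(\Xb)/\Kc$.

\begin{cor}\label{cor:pseudo}
Let $p\in\{0,1,\infty\}$, or let $M$ have Property A, and let $A\in\Ac(\Xb)$. If $A$ is
$\Pc$-Fredholm, then all $A_\om$ are invertible and
$\|(A+\Kc)^{-1}\|=\max_\om\|A_\om^{-1}\|$. For every $A\in\Ac(\Xb)$ and $\eps>0$,
\begin{equation}\label{eq:pseudo}
\spc_{\eps,\rm ess}(A)=\spc_{\rm ess}(A)\cup\bigcup_{\om\in\partial M}\spc_\eps(A_\om).
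\end{equation}
\end{cor}

\begin{proof}
If $B+\Kc$ is the inverse of $A+\Kc$, then $B_\om=A_\om^{-1}$ by Lemma~\ref{lem:limop}, and
Theorem~\ref{thm:main}~a) applies to $B$. For \eqref{eq:pseudo}, use this with
$A-\lambda I$ in place of $A$, where $\lambda\notin\spc_{\rm ess}(A)$.
\end{proof}

For rich operators on $\Zb^N$, the term $\spc_{\rm ess}(A)$ in \eqref{eq:pseudo} is
redundant \cite[Theorem 4.3]{HLS}. In general it is not, as the following example shows.

\begin{ex}\label{ex:nonrich}
Let $M=\{0,1,2,\dots\}$ and $1<p<\infty$. Take a Banach space $Z$ with a closed subspace $Y$
that is not complemented, and let $\pi:Z\to Z/Y$ be the quotient map. Let $Z_k$ be $Z$ with
the norm
\[
\|z\|_k:=2^{-k}\|z\|+2^k\|\pi z\|,\qquad k\ge0,
\]
and let $X$ be the $l^p$-sum of the $Z_k$. Then $\Xb$ is the $l^p$-sum of
$\Zf:=\{u\in\Xb:u(k)\in Z_k\text{ for all }k\}$ and its natural complement. Let $S$ vanish
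on the complement and act on $\Zf$ by $(z_0,z_1,\dots)\mapsto(0,z_0,z_1,\dots)$. This is a
band operator. Put $A:=I-S$.

{\it The $A_\om$ are uniformly invertible.} Here $M_\om=\Zb$. At the site $j$, the space
$X_\om$ splits into the ultraproduct $\hat Z_j$ of the spaces $Z_{k+j}$, $k\to\om$, and a
complement on which $S_\om$ vanishes. Let $\hat Y_j\subset\hat Z_j$ consist of the classes
of sequences in $Y$, and $\hat W_j\subset\hat Z_j$ of the classes $[w_k]$ with
$\lim_\om2^{-k}\|w_k\|=0$. Every $z\in Z$ can be written as $y+w$ with $y\in Y$ and
$\|w\|\le2\|\pi z\|$. From this and the definition of the norms, $\hat Z_j$ is the
$l^1$-sum of $\hat Y_j$ and $\hat W_j$. The operator $S_\om$ maps $\hat Y_j$ onto
$\hat Y_{j+1}$, halving norms, and $\hat W_j$ onto $\hat W_{j+1}$, doubling norms. Neumann
series on the three parts give $\|A_\om^{-1}\|\le4$.

{\it The operator $A$ is not $\Pc$-Fredholm.} Suppose that $BA-I\in\Kc$. Let $\Zf_m$ be the
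$A$-invariant subspace of all $u\in\Zf$ that are supported in $k\ge m$, and let $R$ be the
natural projection onto it. For large $m$, the operator $RBA|_{\Zf_m}$ is close to the
identity, so $A|_{\Zf_m}$ has a bounded left inverse $L$ on $\Zf_m$. For $u\in\Zf_m$ we have
$\|\pi u(k)\|\le2^{-k}\|u\|$. Hence $\Sigma u:=\sum_k\pi u(k)$ defines a bounded map
$\Zf_m\to Z/Y$, and $\Sigma A=0$.

For $z\in Z$ put $u^z:=(z,0,0,\dots)\in\Zf_m$. If $z\in Y$, then $u^z=A(z,z,\dots)$ with
$(z,z,\dots)\in\Zf_m$. So $\Lambda\pi z:=(I-AL)u^z$ defines a bounded map
$\Lambda:Z/Y\to\Zf_m$ with $\Sigma\Lambda=I$. The bounded map $\Lambda_J:Z/Y\to Z$ given by
$\Lambda_Jw:=\sum_{k=m}^J(\Lambda w)(k)$ satisfies
$\|\pi\Lambda_J-I\|\le2^{-J}\|\Lambda\|<1$ for large $J$. Thus $\pi$ is right invertible
and $Y$ is complemented, a contradiction.
\end{ex}

\section{When the supremum is a maximum}\label{sec:attain}

Formula \eqref{eq:main} makes two claims: the supremum of the $\|A_\om\|$ equals the
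essential norm, and this supremum is attained. The second claim has a geometric
characterization of its own.

\begin{thm}\label{thm:attain}
For each $p\in(1,\infty)$, the following are equivalent:
\begin{itemize}
\itemsep-1mm
\item[(a)] the limit spaces $M_\om$, $\om\in\partial M$, have Property A uniformly;
\item[(b)] $\sup_\om\|A_\om\|$ is attained for every $A\in\Ac(\Xb)$;
\item[(c)] if $A\in\Ac(\Xb)$ and all $A_\om$ are invertible, then
$\sup_\om\|A_\om^{-1}\|<\infty$;
\item[(d)] $\bigcup_\om\spc(A_\om)$ is closed for every $A\in\Ac(\Xb)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (a). Let $\alpha_B(F)$ stand either for $\|BP_F\|$ or for $-\nu_F(B)$. We show that
$s:=\sup_\om\alpha_{A_\om}(M_\om)$ is attained. Choose $\om_n$ with
$\alpha_{A_{\om_n}}(M_{\om_n})>s-2^{-n}$. By Proposition~\ref{prop:loc}~b) and
Lemma~\ref{lem:nest}, there are numbers $D_l$, independent of $n$, and points
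$t_n\in M_{\om_n}$ such that
\[
\alpha_{A_{\om_n}}(U_{D_l}(t_n))>s-2^{2-l}\qquad\text{for all }l\le n.
\]
By \eqref{eq:balls} and \eqref{eq:local}, we can find $x\in M$ such that $h_n:=t_n(x)$
satisfies $d(o,h_n)>n$ and $\alpha_A(U_{D_l}(h_n))>s-2^{2-l}$ for all $l\le n$. As in the
proof of Theorem~\ref{thm:main}~a), every free ultrafilter $\om$ that contains
$\{h_n:n\in\Nb\}$ has $\alpha_{A_\om}(M_\om)\ge s$. The first choice of $\alpha$ gives (b).
The second shows that $\inf_\om\nu(A_\om)$ is attained, which gives (c).

Next, (c) implies (d): if all $A_\om-\lambda I$ are invertible with uniformly bounded
inverses, then they remain invertible for all nearby $\lambda$.

It remains to show that (b) and (d) fail if (a) does. By Lemma~\ref{lem:expand}, the limit
spaces then contain an expanding sequence $(G_n)$. Each $V_n$ is a finite subset of a limit
space, so $M$ contains isometric copies of $V_n$ outside every finite set. Let $(n_i)$ be a
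sequence in which every positive integer occurs infinitely often. Choose recursively
isometric copies $W_i\subset M$ of $V_{n_i}$ with $\dist(W_i,W_{i'})>i$ for all $i'<i$.
(Repeating each graph infinitely often is a device also used in \cite{Pillon}.) Put
$\lambda_n:=1-2^{-n}$. With $T_n$ and $\kappa$ from Lemma~\ref{lem:markov}, let $S$ act as
$\lambda_{n_i}T_{n_i}$ on $W_i$ and as zero off the $W_i$. This is a contraction of
band-width at most $r$.

We claim that $\|S_\om\|<1$ for every $\om$. Suppose first that there are $n$ and $R$ such
that, for almost all $x$, the ball $U_R(x)$ meets some $W_i$ with $n_i=n$. Let $\rho\ge R$.
For almost all $x$ this index $i$ exceeds $2\rho$, so that $U_\rho(x)$ meets no other
$W_{i'}$. Hence $\|SP_{U_\rho(x)}\|\le\lambda_n$, and so $\|S_\om\|\le\lambda_n$. If there
are no such $n$ and $R$, then for every $\rho$ and almost all $x$ the ball $U_{\rho+r}(x)$
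meets only sets $W_i$ with $n_i\ge N_{\rho+r}$. As in the proof of
Theorem~\ref{thm:main}~b), we get $\|S_\om\|\le\kappa$.

Now fix $n$. Pick a point $v_i\in W_i$ for each $i$ with $n_i=n$, and let $\om$ be a free
ultrafilter that contains the set of these points. With $\rho:=\diam V_n$ we have
$\nu_{U_\rho(v_i)}(S-\lambda_nI)=0$, because $T_n$ fixes the constants. By \eqref{eq:local},
$\lambda_n\in\spc(S_\om)$. Thus $\sup_\om\|S_\om\|=1$ is not attained, and $1$ lies in the
closure of $\bigcup_\om\spc(S_\om)$ but not in this union.
\end{proof}

\begin{rem}
Condition (a) is strictly weaker than Property A. For a box space of the free group on two
generators, every limit space is the Cayley tree \cite[Section 3]{SW}, so (a) holds. The box
space itself does not have Property A \cite{Wgirth}.
\end{rem}

\section{On ghosts}\label{sec:ghost}

An operator $A\in\Ac(\Xb)$ is a {\sl ghost} if $\|a_{xy}\|\to0$ as $(x,y)$ leaves the finite
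subsets of $M\times M$. By \eqref{eq:entries}, and since the entries of $A$ are uniformly
small far from the diagonal, this is the same as $A_\om=0$ for all $\om$. The ghosts form a
closed ideal $\Gc\supset\Kc$.

On $l^2(M,\Cb)$, injective $*$-homomorphisms are isometric, so that
\begin{equation}\label{eq:modghost}
\|A+\Gc\|=\sup_\om\|A_\om\|
\end{equation}
holds on every space. Moreover, $\Gc=\Kc$ if and only if $M$ has Property A
\cite[Theorem 1.3]{RW}. After Theorem~\ref{thm:main} one might expect both facts to hold for
all $p\in(1,\infty)$. In fact, both fail for every $p\ne2$.

\begin{thm}\label{thm:ghost}
There is a space $M$ without Property A such that, for every Banach space $X\ne\{0\}$ and
every $p\ne2$, all ghosts in $\Ac(l^p(M,X))$ are $\Pc$-compact. For
$p\in(1,\infty)\setminus\{2\}$, the two sides of \eqref{eq:modghost} are not equivalent
seminorms on this algebra.
\end{thm}

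For the next two propositions let $p\in(1,\infty)\setminus\{2\}$. Let $f$ be a map from $M$
to a real Hilbert space such that
\[
\Psi(x,y):=\|f(x)-f(y)\|^2
\]
is bounded on each set $\{d(x,y)\le w\}$. For a band operator $A$ and $z\in\Cb$, let $A(z)$
be the band operator with the entries $e^{-z\Psi(x,y)}a_{xy}$. We consider the closed sector
\[
\Sb_p:=\Bigl\{z\in\Cb:\ |\im z|\le\frac{|p-2|}{2\sqrt{p-1}}\,\re z\Bigr\}.
\]

\begin{prop}\label{prop:sector}
For every band operator $A$ and every $z\in\Sb_p$, one has $\|A(z)\|\le\|A\|$.
\end{prop}

The proof factors the kernel $e^{-z\Psi}$ through $L^p$, in the manner of Herz \cite{Herz}.
The factors are complex powers of the Gaussian densities that also underlie the nonsingular
Gaussian actions of \cite{AIM}.

\begin{proof}
Let $1/p+1/q=1$. For a real $\theta$ put
\[
\sigma:=\sqrt{2pq\re z}\,\cos\theta,\quad \eta:=\sqrt{2\re z}\,\sin\theta,\qquad
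\alpha:=\frac\sigma p+i\eta,\quad\beta:=\frac\sigma q-i\eta.
\]
Then $\alpha+\beta=\sigma$ and
\[
\alpha\beta=\frac{\sigma^2}{pq}+\eta^2+i\sigma\eta\Bigl(\frac1q-\frac1p\Bigr)
=2\re z+i\,\frac{p-2}{\sqrt{p-1}}\,\sin(2\theta)\re z.
\]
Since $z\in\Sb_p$, we can choose $\theta$ such that $\alpha\beta=2z$.

Let $(\gamma_x)_{x\in M}$ be a centred real Gaussian family with
$\Eb\gamma_x\gamma_y=\langle f(x),f(y)\rangle$, and put
\[
g_y:=\exp\Bigl(\alpha\bigl(\gamma_y-\tfrac\sigma2\|f(y)\|^2\bigr)\Bigr),\qquad
g'_x:=\exp\Bigl(\beta\bigl(\gamma_x-\tfrac\sigma2\|f(x)\|^2\bigr)\Bigr).
\]
We have $|g_x|^p=|g'_x|^q=\exp(\sigma\gamma_x-\frac{\sigma^2}2\|f(x)\|^2)$, and this has
expectation $1$. Furthermore, using $\sigma=\alpha+\beta$,
\begin{align*}
\Eb g'_xg_y&=\exp\Bigl(\frac{\beta^2-\beta\sigma}2\|f(x)\|^2
+\frac{\alpha^2-\alpha\sigma}2\|f(y)\|^2+\alpha\beta\langle f(x),f(y)\rangle\Bigr)\\
&=\exp\Bigl(-\frac{\alpha\beta}2\Psi(x,y)\Bigr)=e^{-z\Psi(x,y)}.
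\end{align*}
Let $u\in\Xb$ be finitely supported, and write $gu$ for the random vector
$y\mapsto g_yu(y)$. Then $(A(z)u)(x)=\Eb\bigl[g'_x\,(A(gu))(x)\bigr]$. H\"older's inequality
gives $\|(A(z)u)(x)\|^p\le\Eb\|(A(gu))(x)\|^p$. Summing over $x$, we arrive at
\[
\|A(z)u\|^p\le\Eb\|A(gu)\|^p\le\|A\|^p\sum_y\Eb|g_y|^p\,\|u(y)\|^p=\|A\|^p\|u\|^p.\qedhere
\]
\end{proof}

For $A\in\Ac(\Xb)$, let $\Jc(A)$ be the closure of the linear space of all band operators
$(k_{xy}a_{xy})$, where $(k_{xy})$ is a bounded scalar band matrix. We now recover $A$ from
these operators by analytic continuation. This way of using a holomorphic family of
multipliers is familiar from free groups \cite{PS}.

\begin{prop}\label{prop:synth}
Suppose in addition that $\Psi(x,y)\to\infty$ as $d(x,y)\to\infty$, and that
\begin{equation}\label{eq:summable}
C:=\sup_x\sum_ye^{-\tau\Psi(x,y)}<\infty\qquad\text{for some }\tau>0.
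\end{equation}
Then $A\in\Jc(A)$ for every $A\in\Ac(\Xb)$. In particular, $\Gc=\Kc$.
\end{prop}

\begin{proof}
Choose band operators $A_n\to A$. Each function $z\mapsto A_n(z)$ is entire, because $\Psi$
is bounded on the band of $A_n$. By Proposition~\ref{prop:sector}, these functions converge
uniformly on $\Sb_p$. The limit $z\mapsto A(z)\in\Ac(\Xb)$ is continuous on $\Sb_p$ and
holomorphic in its interior. The entries of $A(z)$ are $e^{-z\Psi(x,y)}a_{xy}$, and
$A(0)=A$.

Let $t\ge2\tau$ be real, and let $A^{w}(t)\in\Jc(A)$ be the part of the matrix of $A(t)$ with
$d(x,y)\le w$. Since $\Psi$ is symmetric, the Schur test gives
\[
\|A(t)-A^w(t)\|\le\|A\|\sup_x\sum_{y\notin U_w(x)}e^{-t\Psi(x,y)}
\le C\|A\|\sup_{d(x,y)>w}e^{-\tau\Psi(x,y)},
\]
which tends to $0$ as $w\to\infty$. So $A(t)\in\Jc(A)$ for all $t\ge2\tau$.

As $p\ne2$, the half-line $[2\tau,\infty)$ lies in the interior of $\Sb_p$. By the identity
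theorem, the function $z\mapsto A(z)+\Jc(A)$, with values in the Banach space
$\Ac(\Xb)/\Jc(A)$, vanishes on that interior. By continuity it vanishes at $0$, which means
$A\in\Jc(A)$.

If $A$ is a ghost, then every $(k_{xy}a_{xy})$ is a band operator whose entries tend to zero.
Such an operator lies in $\Kc$. Hence $A\in\Jc(A)\subset\Kc$.
\end{proof}

It remains to find a space without Property A to which this applies. We use the
$\Zb/2$-homology covers with their wall metric, as introduced for this kind of purpose by
Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. Like Ostrovskii \cite{O}, we start from
graphs of logarithmic girth. This is what makes \eqref{eq:summable} true.

\begin{lem}\label{lem:space}
There is an infinite family $M$ of finite sets that, with the metric
$d(x,y):=|x\triangle y|$, contains an expanding sequence and satisfies
$\sum_{y\in M}24^{-d(x,y)}\le7$ for all $x\in M$.
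\end{lem}

\begin{proof}
By a theorem of Erd\H{o}s and Sachs \cite{ES}, for every $n\ge3$ there is a $3$-regular graph
$\Gamma_n$ of girth at least $n$ with at most $4^n$ vertices. Let $\Ec_n$ be its set of edges
and $o_n$ one of its vertices. For $b\subset\Ec_n$, let $\partial b$ be the set of vertices
that lie on an odd number of edges of $b$. Take sets $J_n$ with $|J_n|=|\Ec_n|+n$ such that
all the $\Ec_n$ and $J_n$ are pairwise disjoint. Define
\[
M_n:=\bigl\{b\cup J_n:\ b\subset\Ec_n,\ \partial b=\{o_n\}\triangle\{v\}
\text{ for some vertex }v\bigr\},\qquad M:=\bigcup_{n\ge3}M_n.
\]
For $x=b\cup J_n\in M_n$ the vertex $v$ is unique, and we denote it by $v(x)$.

Put $s:=1/24$ and let $x\in M_n$. A point $y\in M_n$ is determined by the set
$x\triangle y\subset\Ec_n$, whose boundary is $\{v(x)\}\triangle\{v(y)\}$. So $x\triangle y$
is an edge-disjoint union of a (possibly empty) path starting at $v(x)$ and of some cycles.
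There are at most $3^l$ such paths of length $l$. There are no cycles of length $l<n$, and at
most $4^n3^l\le12^l$ cycles of length $l\ge n$. Hence
\[
\sum_{y\in M_n}s^{d(x,y)}\le\sum_{l\ge0}(3s)^l\prod_{\text{cycles }\zeta}(1+s^{|\zeta|})
\le2\exp\Bigl(\sum_{l\ge n}2^{-l}\Bigr)\le6.
\]
For $m\ne n$, the set $M_m$ has at most $2^{|\Ec_m|}$ points, all at distance at least $|J_m|$
from $x$. So it contributes at most $s^m$, and these contributions add up to less than $1$.
This proves the estimate. It implies $|U_r(x)|\le7\cdot24^r$, so that $M$ is a space.

Join $x\in M_n$ to the three points $x\triangle\{e\}\in M_n$, where $e$ runs through the edges
at $v(x)$. These points have distance $1$ from $x$. We obtain a $3$-regular graph on $M_n$, and
$x\mapsto v(x)$ maps the edges at each vertex bijectively onto the edges at its image in
$\Gamma_n$. So this graph has girth at least $n$, too. A set $E$ of fewer than $n$ vertices
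spans a forest and is therefore left by at least $3|E|-2|E|=|E|$ edges. Thus the graphs on
$M_3,M_4,\dots$ form an expanding sequence with $r=c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
Take $M$ from Lemma~\ref{lem:space}. It does not have Property A, by
Remark~\ref{rem:expand}. For $p\in\{0,1,\infty\}$, the equality $\Gc=\Kc$ follows from
Theorem~\ref{thm:main}~a).

Let $p\in(1,\infty)\setminus\{2\}$, and let $f(x)$ be the characteristic function of the finite
set $x$, viewed as an element of a real $l^2$-space. Then $\Psi=d$, and \eqref{eq:summable}
holds with $\tau=\log24$. Proposition~\ref{prop:synth} gives $\Gc=\Kc$. Finally, the operator
$T$ of Theorem~\ref{thm:main}~b) satisfies $\|T^m+\Gc\|=\|T^m+\Kc\|=1$ for all $m$, whereas
$\sup_\om\|(T^m)_\om\|\to0$.
\end{proof}

\begin{rem}
{\bf a)} Together with \cite{RW}, Theorem~\ref{thm:ghost} shows that on this space
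$l^p(M,\Cb)$ carries ghosts outside $\Kc$ for exactly one exponent, namely $p=2$.

{\bf b)} We do not have a geometric characterization of the spaces with $\Gc=\Kc$ for a given
$p\in(1,\infty)\setminus\{2\}$. Property A is sufficient and, as we have seen, not necessary.
Proposition~\ref{prop:synth} covers the spaces that admit a coarse embedding into Hilbert space
with the growth condition \eqref{eq:summable}. We do not know whether that condition can be
dropped.
\end{rem}

\end{document}
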